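# Elastic heterogeneity, vibrational states, and thermal conductivity at the shear instability of a disordered crystal: exact asymptotic laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder can drive a cubic crystal to a point where its pure shear modulus vanishes while the local values of that modulus remain widely scattered. Simulations have correlated this heterogeneity with vibrational anomalies, and have found a density of states $g(\omega)\sim\omega^{1.5}$. Here we study a three-dimensional harmonic lattice with independent Gaussian local moduli. Their width is small compared with the two stiff moduli, but arbitrarily large compared with the soft one. Without any effective-medium approximation, we locate the instability and prove that, at this point, $g(\omega)\propto\omega^{3/2}$, the loss modulus grows as $\omega^{3/2}$ instead of Rayleigh's $\omega^3$, and the thermal conductivity at a given relaxation time grows as $T^{5/2}$. Prefactors and crossover functions are explicit. The laws hold down to exponentially small frequencies, and for the density of states this range is optimal up to the constant in the exponent.

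## Introduction

The elastic moduli of a disordered solid fluctuate in space, and these fluctuations are often held responsible for its departures from the Debye model. Mizuno, Mossa and Barrat [1] tested this idea by adding size disorder to a face-centered cubic (FCC) crystal until it amorphised. At the transition the pure shear modulus $G_p$ vanishes, because its non-affine part cancels its affine part, while the spread $\delta G_p^m$ of the local modulus is large. There they observed $g(\omega)\sim\omega^{1.5}$, and no anomaly in the classical thermal conductivity. Their conclusion, developed in later simulations [2,3], is a correlation between heterogeneity and vibrational anomalies. The exponent was not derived.

Existing theory covers two neighbouring situations. Heterogeneous elasticity [4] and the coherent potential approximation [5] treat disorder approximately, and give an instability at a finite relative heterogeneity, before the modulus has vanished. Known relations between damping and modulus fluctuations or non-affine forces [6] address the Rayleigh regime of a stiff glass. In *perfect* crystals, on the other hand, elastic instabilities are well understood [7]. Softening along isolated directions gives a $T^{5/2}$ specific heat [8], equivalent to $g\sim\omega^{3/2}$, and the two-dimensional analogue was recently worked out with its prefactors [9]. Defects near such transitions have been studied by approximate methods [10], and Harris-type power counting suggests that random moduli are irrelevant [8]. To our knowledge, no controlled calculation reaches the point of interest, where $\delta G_p^m/G_p$ is infinite and half of the local moduli are negative.

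This work supplies such a calculation. As in Ref. [1], the disorder is increased until $G_p$ vanishes. Along the whole path we obtain the relaxed modulus, the vibrational states and the thermal conductivity, with multiple scattering controlled to all orders. The proofs are given in the Supplemental Material.

## System description

Consider a cubic Bravais lattice, FCC for instance, with unit mass and unit volume per particle. It fills a periodic cubic box with $N=L^3$ particles. The strain at site $x$ is computed from the displacements of its nearest neighbours $x+b$,

$$(Bu)_x=3\sum_b \mathrm{sym}(b\otimes u_{x+b})\Big/\sum_b|b|^2 .$$

The space of strains, with scalar product $e_{ij}e'_{ij}$, splits into dilations, pure shears (traceless diagonal tensors) and simple shears. We denote the projectors by $P_K$, $P$ and $P_s$. The Hessian is

$$H=D+B^\dagger(2G_AP+\epsilon V)B,\qquad V_x=2\zeta_xP+3\eta_xP_K+2\eta'_xP_s .\tag{1}$$

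The triples $(\zeta_x,\eta_x,\eta_x')$ are independent copies of a centred Gaussian vector. Its covariance is fixed and arbitrary, with $\mathrm{Var}\,\zeta_x=1$. Thus all three moduli may be heterogeneous, $G_A>0$ is the affine pure shear modulus, and $\epsilon$ measures the disorder.

The matrix $D$ is any real, symmetric, finite-range dynamical matrix with the symmetries of the lattice, such that:

- $D(q)=B(q)^\dagger(3KP_K+2G_sP_s)B(q)+O(q^4)$, with $K,G_s>0$;
- $D(q)$ is positive definite for $q\ne0$ in the Brillouin zone;
- its lowest eigenvalue along $[110]$, at wavenumber $k$, is $\beta k^4+O(k^6)$ with $\beta>0$.

The last two conditions say that the instability occurs first at long wavelengths. An example is $D=B^\dagger(3KP_K+2G_sP_s)B+\beta\Delta^2$, where $\Delta$ is the lattice Laplacian.

All results refer to the limit

$$G_A\to0,\qquad L\to\infty,\qquad \ln L\le c_0/G_A,\tag{2}$$

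and to frequencies above $\omega_0=L^{-1/10}$, which can be exponentially small. The constant $c_0>0$, and the generic positive constants $c$ and $C$, depend only on $D$ and on the covariance. The sign $\simeq$ means that a ratio tends to one, and $\mathbb E$ is the disorder average. We set $\hbar=k_B=1$.

## Elastic heterogeneity

Impose a uniform pure shear $e$, with $|e|=1$, at complex squared frequency $z$. With $\Xi=\epsilon B^\dagger Ve$, the non-affine displacement is $\phi=-(H-z)^{-1}\Xi$ and the local strain is $\psi=e+B\phi$ [11]. The local modulus is the local stress response to the imposed strain, and its mean is the macroscopic modulus:

$$G_p^m(x)=(G_A+\epsilon\zeta_x)\,e\cdot\psi_x,\qquad G_p(z)=G_A-\frac1{2N}\,\mathbb E\,\Xi\cdot(H-z)^{-1}\Xi .\tag{3}$$

Static values are taken at $z=i\omega_0^2$, and we write $G_p=\mathrm{Re}\,G_p(i\omega_0^2)$. The transition point $\epsilon^*$ is the first zero of $G_p$ as $\epsilon$ increases. Every result below is uniform in $0<\epsilon\le\epsilon^*$.

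**Result 1.** *The relaxed modulus satisfies*

$$G_A-G_p\simeq\chi\epsilon^2,\qquad \chi=\int_{\rm BZ}\frac{d^3q}{(2\pi)^3}\,\mathrm{tr}\,[PBD^{-1}B^\dagger]<\infty,\tag{4}$$

*so that $\epsilon^*\simeq(G_A/\chi)^{1/2}$. Moreover, for $\omega_0\le\omega\le1$,*

$$|G_p(i\omega^2)-G_p|\le C\epsilon^2\omega^{3/2},\qquad \mathbb E|G_p^m(x)-G_A-\epsilon\zeta_x|\le C\epsilon(\epsilon+G_A).\tag{5}$$

*With probability at least $1-e^{-c/\epsilon^2}$, $H$ has no eigenvalue below $-\omega_0^2$.*

The local modulus is therefore asymptotically Gaussian, with width $\delta G_p^m=\epsilon$. At $\epsilon^*$ the non-affine term cancels the affine one, and the fraction of sites with a negative modulus tends to $1/2$. The sample is nevertheless stable up to the resolution $\omega_0$.

## Vibrational states

It is useful to introduce the perfect crystal $D_*=D+2G_pB^\dagger PB$ that has the relaxed modulus. Its soft modes lie near the six $\langle110\rangle$ lines. Let $k$, $p_1$ and $p_2$ be the components of $q$ along $[110]$, $[1\bar10]$ and $[001]$. The lowest branch is

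$$\omega_q^2\simeq a_1p_1^2+a_2p_2^2+G_pk^2+\beta k^4,\qquad a_1=\frac{4KG_s}{K+G_s},\quad a_2=G_s .\tag{6}$$

We put $a=\sqrt{a_1a_2}$ and define the soft wavenumber $k_\omega>0$ by

$$G_pk_\omega^2+\beta k_\omega^4=\omega^2 .\tag{7}$$

Let $\mathcal N(\omega)$ be the mean number, per particle, of eigenvalues of the *disordered* Hessian below $\omega^2$.

**Result 2.** *As $\omega\to0$ with $\omega\ge\omega_0$, and for any ratio $\omega/G_p$,*

$$\mathcal N(\omega)\simeq\mathcal N_*(\omega)=\frac3{4\pi^2a}\int_{-k_\omega}^{k_\omega}(\omega^2-G_pk^2-\beta k^4)\,dk .\tag{8}$$

Consequently, on average over any frequency window of fixed relative width, $g=d\mathcal N/d\omega$ obeys

$$g(\omega)\simeq\frac{3\,\omega k_\omega}{\pi^2a}\simeq\frac3{\pi^2a}\begin{cases}G_p^{-1/2}\,\omega^2,&\omega\ll G_p/\sqrt\beta,\\ \beta^{-1/4}\,\omega^{3/2},&\omega\gg G_p/\sqrt\beta.\end{cases}\tag{9}$$

At the transition only the second regime remains, with the exponent seen in Ref. [1].

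Equation (8) extends to the infinite crystal for $\omega\ge e^{-c/G_A}$. At $\epsilon^*$ it fails for $\omega\le e^{-C/G_A}$, because rare regions then dominate the count. The range is thus optimal up to the constant in the exponent.

The heterogeneity enters Eq. (9) through the softening (4). It appears directly in the loss modulus $G_p''(\omega)=-\mathrm{Im}\,G_p(\omega^2+i0)$.

**Result 3.** *Let $\omega\to0$ with $\omega\ge\omega_0$ and $G_p/\omega$ bounded. On average over any window of fixed relative width,*

$$G_p''(\omega)\simeq\frac{\epsilon^2k_\omega^3}{4\pi a}.\tag{10}$$

Eliminating $k_\omega$ between Eqs. (9) and (10) turns the correlation between heterogeneity and vibrations into a law with no adjustable parameter:

$$G_p''(\omega)\simeq\frac{\pi^5a^2}{108}\,(\delta G_p^m)^2\left[\frac{g(\omega)}{\omega}\right]^3 .\tag{11}$$

At the transition $G_p''\propto\omega^{3/2}$. The usual viscoelastic relation $\Gamma\propto\omega G_p''$ then suggests an attenuation $\Gamma\propto\omega^{5/2}$ for sound in generic directions. What we prove is Eq. (10), and not the line shape of an individual phonon.

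## Thermal conductivity

We use the harmonic Green-Kubo formula with a relaxation time $\tau$, which represents all scattering not contained in $H$ [12]. With a symmetric choice of the off-resonant weights, it reads

$$\kappa=\frac1N\,\mathbb E\sum_{\omega_j,\omega_l\ge\omega_0}\frac{\sqrt{\mathcal C_j\mathcal C_l}\;|J_{jl}|^2}{(\omega_j+\omega_l)^2}\,\frac{\tau}{1+\tau^2(\omega_j-\omega_l)^2}.\tag{12}$$

Here $j,l$ label the exact modes of $H$, and $J_{xy}=i(y-x)_1H_{xy}$ with the minimum image convention. The mode heat capacity is $\mathcal C_j=\mathcal C(\omega_j/T)$, with $\mathcal C(t)=t^2/[4\sinh^2(t/2)]$.

**Result 4.** *If $T\to0$, $T/\omega_0\to\infty$ and $\epsilon\tau T\to0$, then*

$$\kappa\simeq\frac{a_1+a_2}{3}\,\tau\int_0^\infty\mathcal C(\omega/T)\,\mathcal N_*(\omega)\,\frac{d\omega}{\omega}.\tag{13}$$

*For every $\tau$ and $T$, including the classical case $\mathcal C=1$, pairs of modes below a frequency $\omega\le1$ contribute at most $C\tau\omega^{5/2}$ to Eq. (12).*

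Since $\epsilon\to0$, the condition on $\tau$ admits underdamped phonons, $\tau T\gg1$. Equation (13) gives $\kappa\propto\tau T^3/\sqrt{G_p}$ for $T\ll G_p/\sqrt\beta$. At the transition it gives

$$\kappa\simeq\frac{2(a_1+a_2)\,\Gamma(9/2)\,\zeta(7/2)}{5\pi^2a\,\beta^{1/4}}\;\tau\,T^{5/2},\tag{14}$$

in terms of the gamma and Riemann zeta functions.

The divergence of $g(\omega)/\omega^2$ thus produces no singular low-frequency contribution to the classical conductivity at finite $\tau$, but it changes the quantum temperature law. This supports the suggestion of Ref. [1] that the insensitivity of $\kappa$ observed there comes in part from classical statistics.

## Conclusions and remarks

We have obtained the low-frequency properties of a heterogeneous crystal all the way to its shear instability. The heterogeneity of the soft modulus fixes the position of the transition and the strength of the losses. The heterogeneities of $K$ and $G_s$ drop out of every leading term. In this model, the assignment in Ref. [1] of the low-frequency anomalies to the lowest modulus is therefore exact.

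The results also limit what heterogeneity can explain. By Eq. (9), $g/\omega^2$ does not exceed its Debye value at leading order, however large $\delta G_p^m/G_p$ is. A large relative heterogeneity is thus not sufficient to produce a low-frequency Boson peak.

The proof rests on the square integrability of the strain response $BD^{-1}B^\dagger$, which holds because the soft directions are isolated. It would fail if $G_s$ vanished together with $G_p$, in line with the distinction from jamming proposed in Ref. [1].

Finally, our model is harmonic, its moduli are independent, and its disorder is weak on the scale of $K$ and $G_s$. The soft-sphere mixture of Ref. [1] does not strictly meet these conditions. Its quasi-localized modes, its structural collapse, and the conductivity limited by disorder alone ($\tau=\infty$) are not covered here.

## Supplemental Material

The proof follows the bootstrap strategy of the lace expansion [13]. It also borrows resolvent concentration from Ref. [14], the use of two spanning trees from Ref. [15], and the use of three disjoint paths from Ref. [16].

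**Conventions and tools.-** Write $V_x=\sum_{\alpha=1}^3\xi_{x\alpha}U_\alpha$, with independent standard Gaussians $\xi_{x\alpha}$. Until Result 1 is proved, we take

$$\epsilon\le\epsilon_1=\min\{\epsilon^*,(2G_A/\chi)^{1/2}\}.$$

Then $G_p\ge0$, and $\epsilon^2\ln L\le2c_0/\chi$ is as small as we wish, because $c_0$ is chosen last. A quantity of order $L^Ce^{-c/\epsilon^2}$ is called *negligible*. It is smaller than $\epsilon^{10}L^{-100}$.

Put $\nu=|z|^{1/2}$, and let $z$ range over

$$\mathcal Z=\{\mathrm{Re}\,z\le0,\ \ \mathrm{Im}\,z\ge L^{-3},\ \ \omega_0\le\nu\le1\}.$$

Set $\mathcal G=(H-z)^{-1}$, $X=\mathcal GB^\dagger$ and $R=B\mathcal GB^\dagger$. A star denotes the same objects for $D_*$. Always $\|\mathcal G\|\le L^3$, and $R$ equals its transpose.

We use four standard Gaussian facts [17], in which $\tilde\xi$ is an independent copy of $\xi$.

1. Poincaré inequality: $\mathbb E|F-\mathbb EF|^2\le\mathbb E|\nabla F|^2$.
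2. Concentration: an $\ell$-Lipschitz function deviates from its median by more than $t$ with probability at most $e^{-t^2/2\ell^2}$.
3. Pisier's inequality: $\mathbb E\|F-\mathbb EF\|\le\frac\pi2\,\mathbb E\|\tilde\xi\cdot\nabla F(\xi)\|$ for any seminorm.
4. Covariance identity: $\mathrm{Cov}(F,Z)=\int_0^1dt\,\mathbb E[\nabla F(\xi)\cdot(\nabla Z)(t\xi+\sqrt{1-t^2}\,\tilde\xi)]$.

We also use the theorem of Tutte and Nash-Williams [18]. A multigraph contains two edge-disjoint spanning trees if every partition of its vertices into $p$ classes is crossed by at least $2(p-1)$ edges.

**The effective crystal.-** To order $q^2$, the quadratic form of $D(q)$ is

$$K(q\cdot u)^2+G_s\sum_{i<j}(q_iu_j+q_ju_i)^2 .$$

The second term has a kernel only if $q_1q_2q_3=0$. For $q_3=0$ that kernel is spanned by $(q_1,-q_2,0)$, and the first term then requires $q_1^2=q_2^2$. So the form degenerates only on the six soft lines, where its kernel is one-dimensional.

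Near $[110]$, add to the soft polarization small components $\gamma_1$ along $[110]$ and $\gamma_2$ along $[001]$. To second order, the form becomes

$$K(p_1+\gamma_1k)^2+G_s[(\gamma_1k-p_1)^2+p_2^2+\gamma_2^2k^2].$$

Its minimum is $a_1p_1^2+a_2p_2^2$. The soft polarization has $|PBu|^2\simeq k^2/2$.

Since $D_*(q)$ is even, $D_*(q)/q^2$ is analytic in the direction of $q$, in $q^2$ and in $G_p$. Near a soft line its lowest eigenvalue is simple, hence also analytic. Taylor expansion gives Eq. (6), together with $\nabla\omega_q^2=(0,2a_1p_1,2a_2p_2)+o(\omega_q)$, as $q$, $p/k$ and $G_p$ tend to zero.

For small $G_p\ge0$, compactness then gives $\omega_q^2\asymp p^2+G_pq^2+q^4$ on the whole zone, where $p$ is the distance to the nearest soft line. The other two branches have frequencies at least $c|q|$.

Put $\rho_t=t^2k_t$. For $t\le C$ we have $\mathcal N_*(t)\asymp\rho_t$ and $ct^3\le\rho_t\le Ct^{5/2}$. Also, $\rho_t/t^3$ is non-increasing.

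The other branches, and wavevectors outside fixed narrow cones around the soft lines, contain $O(\omega^3)=o(\rho_\omega)$ modes per particle below $\omega$. Inside a cone, each $k$ contributes an ellipse of area $\pi(\omega^2-G_pk^2-\beta k^4)/a$. Sums over the grid of wavevectors become integrals because $\omega L\to\infty$. Multiplying by $6/(2\pi)^3$ proves Eq. (8) for $D_*$.

Let $s(q)=\omega_q+\nu$, and let $\langle\cdot\rangle$ be the average over the grid. The preceding bounds give

$$q^2\le Cs,\qquad \langle 1_{s\le t}\rangle\le C\rho_t\le Ct^{5/2}.\tag{S1}$$

Dyadic summation yields

$$\langle s^{-2}\rangle\le C,\qquad\langle s^{-3}\rangle\le C\nu^{-1/2},\qquad\langle s^{-4}\rangle\le C\rho_\nu\nu^{-4}.\tag{S2}$$

The same counting shows that $\chi<\infty$.

If a matrix $Q(q)\ge0$ has bounded second derivatives, Taylor's formula gives $|u^\dagger\nabla Q\,u|\le C|u|(u^\dagger Qu)^{1/2}$. In particular, $s$ is Lipschitz. If also $Q\le CD_*$, then with $W=(D_*+\nu^2)^{-1/2}$,

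$$\|W(\nabla^jQ)W\|\le Cs^{-j},\qquad j=0,1,2.\tag{S3}$$

This applies to $D_*$. Since $D\ge cq^4$, it also applies to $B^\dagger P_KB$ and $B^\dagger P_sB$.

**Concentration of the resolvent.-** Let $r=1+|x-y|$, with the torus distance. Define the seminorm

$$\|\mathcal G\|_\#=\max_y\Big[\nu^{1/4}\|(1+\nu r)X_{\cdot y}\|_2+\|(1+\nu r)R_{\cdot y}\|_2+\frac{\|r^{1/4}R_{\cdot y}\|_2}{\sqrt{\ln L}}+\|r^{3/2}R_{\cdot y}\|_\infty\Big].$$

The norms are over $x$, with the operator norm on each block. For a resolvent, $0<\|\mathcal G\|_\#\le L^C$.

Each of the weights obeys $m(x,y)\le C[m(x,w)+m(w,y)]$. We apply this, and the Cauchy-Schwarz inequality in $w$, to $\sum_wX_{xw}U_wR'_{wy}$ and $\sum_wR_{xw}U_wR'_{wy}$. For two resolvents and any site-diagonal $U$ we obtain

$$\|\mathcal GB^\dagger UB\mathcal G'\|_\#\le C\Big(\sum_w|U_w|^2\Big)^{1/2}\|\mathcal G\|_\#\|\mathcal G'\|_\# .\tag{S4}$$

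By the resolvent identity, $1/\|\mathcal G\|_\#$ is therefore a globally $C$-Lipschitz function of $\epsilon\xi$.

The central estimate is that, for some constant $A$,

$$f(\epsilon):=\max_{z\in\mathcal Z}\mathbb E\|\mathcal G\|_\#\le A\qquad(0\le\epsilon\le\epsilon_1).\tag{S5}$$

Since $f$ is continuous, it suffices to show that $f(0)\le A$, and that $f(\epsilon)\le2A$ implies $f(\epsilon)\le A$. Assume then that $f(\epsilon)\le2A$. Constants may depend on $A$ unless stated otherwise.

By Markov's inequality, the median of $\|\mathcal G\|_\#$ is at most $4A$. Concentration of its inverse gives

$$\mathbb P(\|\mathcal G\|_\#>8A)\le e^{-c/\epsilon^2}.\tag{S6}$$

This exceptional event contributes negligibly to moments of fixed order.

We have $\mathbb E\phi=0$ and $\mathbb E\psi=e$, because $\sum_x\phi_x=0$ and the ensemble is translation invariant. Furthermore,

$$\partial_{w\alpha}\phi=-\epsilon X_{\cdot w}U_\alpha\psi_w,\qquad\partial_{w\alpha}\psi=-\epsilon R_{\cdot w}U_\alpha\psi_w .$$

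The Poincaré inequality, averaged over sites, gives $\mathbb E|\psi_x-e|^2\le C\epsilon^2\,\mathbb E|\psi_x|^2$ up to a negligible term. Hence, applying it also to $\phi$,

$$\mathbb E|\psi_x-e|^2\le C\epsilon^2,\qquad\mathbb E|\phi_x|^2\le C\epsilon^2\nu^{-1/2}.\tag{S7}$$

By Eq. (3), $dG_p/dz=-\frac12\mathbb E\,\phi_x\cdot\phi_x$. Integrating from $i\omega_0^2$ to $i\nu^2$, and then along an arc to $z$, we find

$$|G_p(z)-G_p|\le C\epsilon^2\nu^{3/2}.\tag{S8}$$

**Expansion of the self-energy.-** Let $Z$ be either $\psi$ or a column of $B\mathcal G$. In both cases $\partial_{w\alpha}Z_x=-\epsilon R_{xw}U_\alpha Z_w$, and $\mathbb E\max_x|Z_x|^2\le L^C$. We construct one translation-invariant kernel $\Sigma$ such that

$$-\epsilon\,\mathbb E[VZ]=\Sigma\,\mathbb EZ+\text{negligible}.\tag{S9}$$

Gaussian integration by parts gives $-\epsilon\,\mathbb E[V_{x_0}Z_{x_0}]=\mathbb E[F_0Z_{x_0}]$, with $F_0=\epsilon^2\sum_\alpha U_\alpha R_{x_0x_0}U_\alpha$.

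Introduce the copies $\xi^0=\xi$ and $\xi^i=t_i\xi^{i-1}+(1-t_i^2)^{1/2}\tilde\xi^i$. The $\tilde\xi^i$ are independent, and the $t_i$ are independent and uniform on $[0,1]$. For a function $F$ of $\xi^0,\dots,\xi^n$, the covariance identity gives

$$\mathbb E[FZ(\xi^n)]=\mathbb EF\,\mathbb EZ+\sum_{i\le n}\sum_{w,\alpha}\mathbb E\Big[t_{i+1}\cdots t_n\,\frac{\partial F}{\partial\xi^i_{w\alpha}}\,(\partial_{w\alpha}Z)(\xi^{n+1})\Big].\tag{S10}$$

Iteration generates the kernels

$$F_{n+1}(x_0,\dots,x_{n+1})=-\epsilon\sum_{i\le n}\sum_\alpha t_{i+1}\cdots t_n\,\frac{\partial F_n}{\partial\xi^i_{x_{n+1}\alpha}}\,R_{x_nx_{n+1}}(\xi^{n+1})\,U_\alpha .$$

A derivative replaces one block $R_{xy}$ by $-\epsilon R_{xw}U_\alpha R_{wy}$. So $F_n$ is $\epsilon^{2n+2}$ times a sum of at most $3^{n+1}(2n-1)!!$ products, each containing $2n+1$ blocks of $R$. We draw a product as a graph on the labels $0,\dots,n$, with one edge per block.

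For $n\ge1$, add a closing edge from $n$ to $0$. *Every cut of the closed graph is crossed by at least four edges.* For $n=1$ the graph consists of four parallel edges. The next graph is obtained by rerouting one ordinary edge and the closing edge through the new vertex. A cut that isolates this vertex has four edges. Any other cut induces a cut of the old graph, and each old crossing edge leaves at least one new crossing edge. This proves the claim by induction.

Two consequences follow for the graph without its closing edge.

- After deleting any one edge, a partition into $p$ classes is crossed by at least $2p-2$ edges. The remaining $2n$ edges therefore split into two spanning trees.
- By Menger's theorem, three edge-disjoint paths, each with at most $n$ edges, join $0$ to $n$.

Let $\vartheta$ be a fixed smooth function of $1/\|\mathcal G\|_\#$, with values in $[0,1]$. We take it equal to one for $\|\mathcal G\|_\#\le8A$ and to zero for $\|\mathcal G\|_\#\ge16A$. Put $\Theta_n=\prod_{i\le n}\vartheta(\xi^i)$.

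To sum a graph over $x_1,\dots,x_n$, bound the deleted edge by its supremum and apply the Cauchy-Schwarz inequality to the two trees. Then sum each tree from its leaves to the root $x_0$. On the support of $\Theta_n$, every edge costs at most $16A$.

The same sum can carry a factor $|x_n-x_0|^2$. Each of the three paths contains an edge of length at least $|x_n-x_0|/n$, so

$$|x_n-x_0|^2\le n^2\sum_{b_1,b_2,b_3}r_{b_1}^{3/2}\,r_{b_2}^{1/4}\,r_{b_3}^{1/4},$$

where $b_i$ runs over the edges of path $i$. We choose $b_1$ as the deleted edge. The three weights are then those in $\|\cdot\|_\#$, and $b_2$ and $b_3$ each cost an extra $\sqrt{\ln L}$. Thus, for $n\ge1$,

$$\sum_{x_1,\dots,x_n}|\Theta_nF_n|\Big(1+\frac{|x_n-x_0|^2}{n^5\ln L}\Big)\le\epsilon^2(C_1n\epsilon^2)^n .\tag{S11}$$

We now insert $\Theta_0$, at negligible cost, and apply Eq. (S10) to $\Theta_nF_n$ for $n<n_0=\lfloor1/(4C_1\epsilon^2)\rfloor$. By Eq. (S11), the final remainder is at most $4^{-n_0}L^C$, which is negligible.

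Each step produces two further errors. The derivative may act on $\Theta_n$, and the factor $\vartheta(\xi^{n+1})$ must be inserted. Both errors vanish unless some copy is in the exceptional event (S6). In both, only $Z$ and the newest block of $R$ lack a cutoff. For the first error we use Eq. (S11) on $F_n$, and for the second we take the newest block as the deleted edge. Each error is then at most $(n+1)L^Ce^{-c/\epsilon^2}$, and their sum is negligible.

This proves Eq. (S9). The kernel $\Sigma_{xy}$ is the sum of $\mathbb E[\Theta_nF_n]$ over $n<n_0$ and over positions with $x_0=x$ and $x_n=y$.

The construction respects cubic symmetry, including inversion. We can therefore write $\Sigma(q)=\sum_x\Sigma_{0x}\cos(q\cdot x)$, with minimal images $x$, and use this formula for all real $q$. By Schur's lemma, $\Sigma(0)$ is a combination of $P_K$, $P$ and $P_s$. Summing Eq. (S11) gives

$$\Sigma(0)=\epsilon^2\sum_\alpha U_\alpha\,\mathbb ER_{00}\,U_\alpha+O(\epsilon^4),\qquad\nabla\Sigma(0)=0,\qquad|\nabla^2\Sigma|\le C\epsilon^4\ln L\le C\epsilon^2 .\tag{S12}$$

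Taking $Z=\psi$ in Eq. (S9) shows that, up to a negligible term,

$$\Sigma(0)P=2[G_A-G_p(z)]P.\tag{S13}$$

In particular, $G_p\le G_A+C\epsilon^2$ is small.

**The average resolvent.-** Average the equation $(H-z)\mathcal G=1$ and use Eq. (S9). Up to a negligible term, $\mathbb E\mathcal G$ has the symbol

$$\bar{\mathcal G}=(D_*+Y-z)^{-1},\qquad Y=B^\dagger[2(G_A-G_p)P-\Sigma(q)]B .$$

The bracket in $Y$ is the sum of three terms:

- a multiple of $P$ of size $O(\epsilon^2\nu^{3/2})$, by Eqs. (S8) and (S13);
- a combination of $P_K$ and $P_s$ of size $O(\epsilon^2)$;
- $\Sigma(0)-\Sigma(q)$, whose $j$th derivatives are $O(\epsilon^2|q|^{2-j})$ for $j\le2$.

We use Eq. (S3) for the second term. For the other two we use $|B|\le C|q|$, $q^2\le Cs$ and $\|W\|\le C/s$. The outcome is

$$\|W(\nabla^jY)W\|\le C\epsilon^2s^{-j}\le\tfrac12s^{-j},\qquad j=0,1,2.$$

Since $\mathrm{Re}\,z\le0$, the inverse of $W(D_*-z)W$ has norm at most $\sqrt2$. Inverting and differentiating gives

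$$|\nabla^j\bar{\mathcal G}|\le Cs^{-2-j},\qquad|\nabla^j\bar X|\le Cs^{-3/2-j},\qquad|\nabla^j\bar R|\le Cs^{-1-j},\tag{S14}$$

with constants *independent of* $A$. Likewise,

$$|\nabla^j(\bar{\mathcal G}-\mathcal G_*)|\le C\epsilon^2s^{-2-j}.\tag{S15}$$

To return to real space, let $\delta_h$ be a finite difference in $q$ along a cube axis, with $h$ a multiple of $2\pi/L$. Up to a phase, it multiplies the kernel by $e^{ihx_i}-1$.

Take first $h=2\pi/L\ll\nu$. Parseval's identity and Eq. (S14) bound the squares of the first two terms of $\|\bar{\mathcal G}\|_\#$ by $C\nu^{1/2}\langle s^{-3}\rangle$ and $C\langle s^{-2}\rangle$. Both are bounded, by Eq. (S2).

For general $h$, we use the derivative bounds where $s\ge Ch$, and bound each term of the difference separately elsewhere. Equation (S1) gives

$$\langle|\delta_h\bar R|^2\rangle\le C\langle s^{-2}\min(1,h/s)^2\rangle\le Ch^{1/2},$$

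$$\langle|\delta_h^2\bar R|\rangle\le C\langle s^{-1}\min(1,h/s)^2\rangle\le Ch^{3/2}.$$

Consider the shells $\ell\le|x|_\infty\le2\ell$ with $\ell=L/4,L/8,\dots$, and take $h=\pi/(2\ell)$. On a shell, $|e^{ihx_i}-1|\ge1$ for the largest coordinate of $x$. The first inequality shows that each of the $O(\ln L)$ shells contributes $O(1)$ to $\sum_xr^{1/2}|\bar R_{x0}|^2$. The second gives $|\bar R_{x0}|\le Cr^{-3/2}$. At the origin, $|\bar R_{00}|\le C\langle s^{-1}\rangle\le C$.

Thus $\|\mathbb E\mathcal G\|_\#$ is bounded by a constant independent of $A$, and we choose $A$ to be twice that constant. The case $Y=0$ gives $f(0)\le A/2$.

It remains to bound the fluctuation. We have $\tilde\xi\cdot\nabla\mathcal G=-\epsilon\,\mathcal GB^\dagger\tilde VB\mathcal G$. At fixed $\xi$, its seminorm is at most a constant times the maximum of $O(N^2)$ Euclidean norms of centred Gaussian vectors. By independence of the $\tilde V_w$ and the weight inequality, each of these has mean square at most $C\epsilon^2\|\mathcal G\|_\#^4$. Concentration, a union bound and Pisier's inequality give

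$$\mathbb E\|\mathcal G-\mathbb E\mathcal G\|_\#\le C\epsilon\sqrt{\ln L}\;\mathbb E\|\mathcal G\|_\#^2\le A/2$$

when $c_0$ is small. This proves Eq. (S5), and with it all the preceding estimates.

**Proof of Result 1.-** By Eq. (S15), $\mathbb ER_{00}=\langle R_*\rangle+O(\epsilon^2)$. The region $s\le t$ contributes $O(t^{3/2})$ to $\langle R_*\rangle$. Away from $q=0$, $R_*$ converges uniformly to $BD^{-1}B^\dagger$. Hence $P\,\mathbb ER_{00}P\to\chi P/2$, and Eqs. (S12) and (S13) give Eq. (4).

This would make $G_p$ negative at $\epsilon^2=2G_A/\chi$, so $\epsilon_1=\epsilon^*$. Equation (5) follows from Eqs. (S7) and (S8).

For stability, take $z=-\omega_0^2+iL^{-3}$, and apply Eq. (S6) at the disorder strengths $j\epsilon/N$, $1\le j\le N$. Outside an event of negligible probability, all these bounds hold, $|\xi|\le L^2/\epsilon$, and $\epsilon\max_x|V_x|\le1$. The Lipschitz property then gives $\|\mathcal G\|_\#\le16A$ at *every* strength between $0$ and $\epsilon$. Hence $\|R\|\le CL^{3/2}$ along the whole path.

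Suppose that $-\omega_0^2$ were an eigenvalue somewhere on this path, with unit eigenvector $u$. Equation (1) would force $|Bu|^2\ge\omega_0^2$. Then $\|R\|\ge\|\mathrm{Im}\,R\|\ge L^3\omega_0^2\gg L^{3/2}$, a contradiction. Since $H\ge0$ at zero disorder, no eigenvalue lies below $-\omega_0^2$.

**Proof of Result 2.-** Write $\|F\|_{\rm HS}^2=N^{-1}\mathbb E\,\mathrm{Tr}\,F^\dagger F$. We first show that

$$\frac1N\,\mathbb E\sum_{x,y}(1+\nu r)^2\,|(\mathcal G-\mathcal G_*)_{xy}|^2\le C\epsilon^2\rho_\nu\nu^{-4}.\tag{S16}$$

Since $\partial_{w\alpha}\mathcal G=-\epsilon X_{\cdot w}U_\alpha X_{\cdot w}^{\mathsf T}$, the Poincaré inequality bounds the variance part by $C\epsilon^2\nu^{-1}$. This suffices because $\rho_\nu\ge c\nu^3$. By Eq. (S15), the mean part is at most $C\epsilon^4\langle s^{-4}\rangle$, and Eq. (S2) applies.

Let $(\lambda_j,u_j)$ and $(\lambda'_l,u'_l)$ be the eigenpairs of $H$ and $D_*$. For any function $\varphi$,

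$$\mathrm{Tr}\,|\varphi(H)-\varphi(D_*)|^2=\sum_{j,l}|\varphi(\lambda_j)-\varphi(\lambda'_l)|^2\,|u_j^\dagger u'_l|^2 .$$

A compactly supported Lipschitz function obeys $|\varphi(\lambda)-\varphi(\lambda')|\le C_\varphi|(\lambda-i)^{-1}-(\lambda'-i)^{-1}|$. Equation (S16) at $z=i\omega^2$ therefore gives

$$\|\varphi(H/\omega^2)-\varphi(D_*/\omega^2)\|_{\rm HS}^2\le C_\varphi\,\epsilon^2\rho_\omega .\tag{S17}$$

Eigenvalues below $-\omega^2$ are negligible by Result 1. Approximating the indicator of $[-1,1]$ from above and below by functions $\varphi^2$ transfers Eq. (8) from $D_*$ to $H$.

To treat the infinite crystal, cut it into blocks of the largest side $L$ allowed by Eq. (2), and close each block periodically. The change has rank $O(1/L)$ per particle, and $1/L=o(\rho_{\omega_0})$. So Eq. (8) persists, with the modulus $G_p$ of a block.

Conversely, fix a finitely supported $u$ with $(Bu)_0=e$. The variable $u\cdot Hu$ is Gaussian, with bounded mean and variance at least $4\epsilon^2$. It is negative with probability at least $e^{-C/\epsilon^2}$. Well separated translates of $u$ are not coupled by $H$, so the min-max principle gives $\mathcal N(0)\ge e^{-C/\epsilon^2}$. At $\epsilon^*$ this contradicts Eq. (8) for $\omega\le e^{-C'/G_A}$ with $C'$ large.

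**Proof of Result 3.-** Let $\phi_*=-\mathcal G_*\Xi$. The difference $\phi-\phi_*$ has zero mean, and

$$\partial_{w\alpha}(\phi-\phi_*)=-\epsilon\,[X_{\cdot w}U_\alpha(\psi_w-e)+(X-X_*)_{\cdot w}U_\alpha e].$$

The Poincaré inequality and Eq. (S15) give $\mathbb E\|(X-X_*)_{\cdot w}\|_2^2\le C\epsilon^2\nu^{-1/2}$. A second application, with Eq. (S7), gives

$$\mathbb E|\phi_x-\phi_{*x}|^2\le C\epsilon^4\nu^{-1/2}.\tag{S18}$$

By complex conjugation, this also holds at $\bar z$.

Let $\varphi$ be continuous with compact support. The functions $(\lambda-i)/(\lambda-it)$, with $t$ real and $1\le|t|\le2$, span a dense subspace of $C(\mathbb R\cup\{\infty\})$. Indeed, a measure annihilating them has zero total mass, and its Cauchy transform vanishes on a segment in each half-plane.

So, for any $\delta>0$, $\varphi(\lambda)$ is within $\delta/|\lambda-i|$ of a finite combination of the functions $(\lambda-it)^{-1}$. We apply Eq. (S18) to this combination, and Eq. (S7) and its analogue for $\phi_*$ to the error. This yields

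$$N^{-1}\mathbb E\,|[\varphi(H/\omega^2)-\varphi(D_*/\omega^2)]\,\Xi|^2=o(\epsilon^2\omega^{7/2}).\tag{S19}$$

Let $\mu$ be the mean spectral measure per particle of $\Xi$ for $H$, and $\mu_*$ that for $D_*$. In $\mu_*$, a phonon of polarization $u$ has weight $4\epsilon^2|e\cdot Bu|^2$. Its average over the cubic group is $2\epsilon^2|PBu|^2\simeq\epsilon^2k^2$. Hence

$$\mu_*([0,\omega^2])\simeq\frac{3\epsilon^2}{4\pi^2a}\int_{-k_\omega}^{k_\omega}k^2(\omega^2-G_pk^2-\beta k^4)\,dk .$$

For bounded $G_p/\omega$ this is of order $\epsilon^2\omega^{7/2}$, so Eq. (S19) transfers it to $\mu$. The derivative of the right side with respect to $\omega^2$ is $\epsilon^2k_\omega^3/(2\pi^2a)$. Since $G_p''=\frac\pi2\,d\mu/d\lambda$ by Eq. (3), Eq. (10) follows.

**Proof of Result 4.-** Take $z=i\nu^2$ and $h=2\pi/L$, and put $\mathcal G_h=e^{-ihx_1}\mathcal Ge^{ihx_1}$. The resolvent identity gives

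$$(\mathcal G-\mathcal G_h)/h=\mathcal GJ\mathcal G+O(h\nu^{-6})$$

in $\|\cdot\|_{\rm HS}$, and likewise for $D_*$ with its current $J_*=\partial D_*/\partial q_1$. The error is $O(\nu^4)$. The left side multiplies each entry of $\mathcal G$ by a factor of modulus at most $|x-y|$. Equation (S16) therefore implies

$$\|\mathcal GJ\mathcal G-\mathcal G_*J_*\mathcal G_*\|_{\rm HS}\le C\epsilon\rho_\nu^{1/2}\nu^{-3}+C\nu^4 .\tag{S20}$$

Also $|\mathcal G_*J_*\mathcal G_*|\le Cs^{-3}$, so $\|\mathcal GJ\mathcal G\|_{\rm HS}^2\le C\rho_\nu\nu^{-6}$. It follows that

$$N^{-1}\mathbb E\sum_{\omega_j,\omega_l\le\nu}|J_{jl}|^2\le C\nu^2\rho_\nu .$$

Pairs whose larger frequency lies in $[\nu/2,\nu]$ thus contribute at most $C\tau\rho_\nu e^{-c\nu/T}$ to Eq. (12). Dyadic summation proves the second assertion of Result 4.

Pairs with a frequency above one contribute $O(\tau e^{-c/T})$. For Eq. (13), it therefore suffices to treat $T/M\le\max(\omega_j,\omega_l)\le MT$ at fixed $M$, and then to let $M\to\infty$. Constants may now depend on $M$.

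Take $\nu=T$, and let $\varphi$ be a compactly supported Lipschitz function equal to one on $[0,M^2]$. Let $J_d$ be the part of $\varphi(D_*/T^2)J_*\varphi(D_*/T^2)$ that is diagonal in a phonon basis. It commutes with $D_*$, and $\|J_d\|\le CT$ because group velocities are bounded.

The off-diagonal part requires two branches below $CT$, hence $|q|\le CT$. Its squared norm is $O(T^5)=o(T^2\rho_T)$. We multiply the operators in Eq. (S20) on both sides by $T^2(\lambda-i)\varphi(\lambda)$, evaluated at $H/T^2$, and use Eq. (S17) with $\|\mathcal G_*J_*\mathcal G_*\|\le CT^{-3}$. This gives

$$\|\varphi(H/T^2)\,J\,\varphi(H/T^2)-J_d\|_{\rm HS}^2=o(T^2\rho_T).$$

So $J$ may be replaced by $J_d$ in Eq. (12), at a cost $o(\tau\rho_T)$.

Next, $[\mathcal G,J_d]=[\mathcal G-\mathcal G_*,J_d]$, so that

$$T^4\|[\mathcal G,J_d]\|_{\rm HS}^2\le C\epsilon^2T^2\rho_T .$$

Consider pairs with one eigenvalue in $[0,CT^2]$ and with $|\lambda_j-\lambda_l|>\delta T^2$. By this bound, they contribute at most $C(\epsilon/\delta)^2T^2\rho_T$ to $N^{-1}\mathbb E\sum|(J_d)_{jl}|^2$. The hypothesis $\epsilon\tau T\to0$ allows the choice $\epsilon\ll\delta\ll\min\{1,1/(\tau T)\}$, for which these pairs can be dropped or restored at will.

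On the remaining pairs, the weight in Eq. (12) is $\tau\mathcal C_j/(4\omega_j^2)$, up to a factor $1+o(1)$. We sum over $l$, and use Eq. (S17) to replace $H$ by $D_*$ in this weight. Letting $M\to\infty$ and using cubic symmetry, we obtain

$$\kappa=\frac\tau3\,\big\langle\mathcal C(\omega_q/T)\,|\nabla\omega_q|^2\big\rangle+o(\tau\rho_T).$$

On an ellipse of constant $k$ and $\omega$, the mean of $|\nabla\omega_q|^2$ is

$$\frac{(a_1+a_2)(\omega^2-G_pk^2-\beta k^4)}{2\omega^2}+o(1).$$

The number of modes per particle is $3\omega\,d\omega\,dk/(2\pi^2a)$. Integration over $k$ gives Eq. (13).

At $G_p=0$ we have $\mathcal N_*=6\omega^{5/2}/(5\pi^2a\beta^{1/4})$. Together with $\int_0^\infty\mathcal C(t)\,t^{3/2}dt=\Gamma(9/2)\zeta(7/2)$, this gives Eq. (14).
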